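\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\def\Z{\mathbb Z}
\def\cx{\mathbb C}
\def\M{\mathcal M}
\def\E{\mathcal E}
\def\w{\omega}
\def\dbar{\overline\partial}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Aut}{Aut}

\title{\bf A Short Comparison of the Taubes and Ruan-Tian Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

The holomorphic curves in a closed symplectic four-manifold can be counted in the manner of Taubes [T2] or in that of Ruan and Tian [RT]. E.-N. Ionel and T. Parker [IP] arranged each count into a power series and proved that the two series agree. The difficulty lies in the covers of holomorphic tori: one must know that they are regular, find their signs, and add these up.

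This note gives a simpler proof of the Ionel-Parker theorem (Theorem \ref{main}). In [IP] the regularity of the covers is taken as known. Their signs are found from Taubes' analysis of generic paths of symmetric operators, and the sum is evaluated by sorting lattices into five families. Here regularity comes from Stokes' theorem and the discreteness of the spectrum of a compact operator. Each sign is the parity of the dimension of one representation of the deck group, and the sum follows from the identity $(-1)^n=1-2n+4\lfloor n/2\rfloor$. We quote the construction of the Ruan-Tian invariants, Gromov compactness and the standard theory of simple curves, but no transversality or wall-crossing result for multiple covers. A reader who grants the analytic facts assumed in [IP] needs only the definitions and Section 4. One convention in [IP] has to be corrected for the theorem to hold as stated; see Remark \ref{weight}.

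Several of the ingredients have earlier sources. Regularity of covers was proved by Taubes for tori [T1], and in all genera by Gerig and Wendl [GW] and Wendl [W1]. We keep Taubes' idea of moving along a line of operators. We aim the line at an operator which Lee and T. Parker showed to be invertible ([LP1], [LP2]), and this removes the large-parameter estimates of [T1] and [GW]. Decomposing under the deck group also goes back to [T2] and [IP]. The work closest to Section 4 is the introduction of B. Parker's preprint [P], which assumes that covers are regular and compares Taubes' invariant with the integer invariants of Fukaya and Ono. He discards the non-real representations by a codimension argument and obtains Taubes' exponents from a product in a ring generated by subgroups. Our count amounts to a closed form for that product.

\section{Holomorphic Curves and Their Covers}

Let $(X,\w)$ be a closed symplectic four-manifold with canonical class $\kappa$. Fix distinct points $p_1,p_2,\dots$ of $X$, and let $J$ be an $\w$-tame almost complex structure. For a nonconstant $J$-holomorphic map $u$ of class $B$, defined on a closed connected surface of genus $h$, put
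$$
\iota(u)=h-1-\kappa\cdot B .
$$
This is half the expected dimension of the moduli space. We can write $u=v\circ\pi$ with $v$ simple (somewhere injective). If $\pi$ has degree $m$ and total branching order $b$, the Riemann-Hurwitz formula gives
\begin{equation}\label{RH}
\iota(u)=m\,\iota(v)+b/2 .
\end{equation}

When $u$ is immersed, with normal bundle $N$, its deformations are governed by the real Cauchy-Riemann operator $D_u:\Gamma(N)\to\Omega^{0,1}(N)$ given by the normal component of
\begin{equation}\label{D}
\xi\ \mapsto\ \tfrac12\left(\nabla\xi+J\,\nabla\xi\circ j+(\nabla_\xi J)\,du\circ j\right),
\end{equation}
where $\nabla$ is torsion-free. Call $u$ {\em regular} if it is immersed and $D_u$ is invertible on the sections that vanish at the marked points, if there are any. In that case $\sgn u=\sgn D_u=\pm1$ is the parity of the spectral flow from $D_u$ to an invertible complex-linear operator through compact perturbations.

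We use the standard transversality theorem for simple curves ([MS, Ch.~3], [W2, \S2.1]). It says that a residual set of $J$ has the following property.
\begin{itemize}
\item[(S)] A simple curve $v$ through $n\ge0$ of the points $p_i$ has $\iota(v)\geq n$. If equality holds, then $v$, marked at these $n$ points, is regular.
\end{itemize}

All classes $A\in H_2(X;\Z)$ below have $\w(A)>0$. For $d\ge0$, let $\M(A,d)$ be the space of connected stable maps of class $A$ and arithmetic genus $h=d+1+\kappa\cdot A$, with $d$ marked points sent to $p_1,\dots,p_d$. It is compact by Gromov's theorem. The usual index count (compare [GW]) identifies its elements.

\begin{lemma}\label{index}
If $J$ satisfies {\rm (S)}, every $u\in\M(A,d)$ has smooth domain. Either $u$ is simple, or $d=0$ and $u$ is an unbranched cover of a simple curve with $\iota=0$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_\ell$ be the normalized nonconstant components, and $v_1,\dots,v_\ell$ the simple curves that they cover. Each of $p_1,\dots,p_d$ lies on some $v_i$, so (S) and (\ref{RH}) give
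$$
d\ \le\ \sum\iota(v_i)\ \le\ \sum\iota(u_i)\ \le\ h-\ell-\kappa\cdot A\ =\ d+1-\ell .
$$
Hence $\ell=1$ and equality holds throughout. In particular $u_1$ has genus $h$, so any other components form trees of constant spheres. Stability would put two marked points on a sphere at the end of such a tree, which is impossible because the $p_i$ are distinct. Finally, (\ref{RH}) now reads $d=md+b/2$. Thus $b=0$, and $m=1$ unless $d=0$.
\end{proof}

\begin{prop}\label{regular}
For a residual set of $J$, all unbranched covers of simple curves with $\iota=0$ are regular.
\end{prop}

\begin{proof}
Let $v:\Sigma\to X$ be a regular simple $J$-holomorphic curve with $\iota(v)=0$, write $D=D_v$, and fix an unbranched cover $\pi$ of $\Sigma$. The operator of $v\circ\pi$ is $\pi^*D:W^{1,2}\to L^2$, which has index zero. We will make it invertible by an arbitrarily small change of $J$ that keeps $v$ holomorphic.

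Since $\iota(v)=0$, the degree of $N$ is half that of $K_\Sigma$, so $N$ has a holomorphic structure with $N^2\cong K_\Sigma$. Choose a Hermitian metric on $N$ and an area form $\alpha$. Define a conjugate-linear bundle map $R:N\to \overline K_\Sigma\otimes N$ by $\eta\cdot R\xi=\langle\eta,\xi\rangle\,\alpha$. If $\dbar\xi+R\xi=0$ on the cover, then $\xi^2$ is a $(1,0)$-form there, and
$$
d(\xi^2)=2\,\xi\cdot\dbar\xi=-2|\xi|^2\,\pi^*\alpha .
$$
By Stokes' theorem $\xi=0$. Thus $\pi^*(\dbar+R)$ is invertible.

The difference $\dbar+R-D$ is a bundle map. Cut it off near the finitely many points where $v$ is not injective, and call the result $a$. The change can be made arbitrarily small in $L^4$, and $W^{1,2}\subset L^4$, so we may assume that $P=\pi^*(D+a)$ is still invertible. Then
$$
\pi^*(D+ra)=P\left(1-(1-r)P^{-1}\pi^*a\right).
$$
The operator $P^{-1}\pi^*a$ is compact, so its eigenvalues do not accumulate at $1$. Therefore $\pi^*(D+ra)$ is invertible for all small $r\neq0$.

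To realize this operator, view $N$ as a complex subbundle of $v^*TX$. Since $a$ is supported where $v$ is an embedding, there is an endomorphism $Y$ of $TX$ which anticommutes with $J$, vanishes along $v$, and satisfies $(\nabla_\xi Y)\,dv=2a(\xi)$ for $\xi\in N$: take $Y$ linear on the fibers of a tubular neighborhood and cut it off. For small $r$, $J_r=Je^{rY}$ is a tame almost complex structure equal to $J$ along $v$. By (\ref{D}), the operator of $v$ with respect to $J_r$ is $D+ra$.

By the implicit function theorem and second countability, the pairs $(J,v)$ as above are covered by countably many continuous, locally unique families $J\mapsto v_J$ defined on open sets. For each family and each topological cover $\pi$, the $J$ for which $v_J\circ\pi$ is not regular form a relatively closed set. We have just shown that this set has no interior. Remove these countably many nowhere dense sets from the set where (S) holds.
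\end{proof}

From now on $J$ is {\em generic}, meaning that it satisfies (S) and the conclusion of Proposition \ref{regular}. Every element of the compact space $\M(A,d)$ is then regular, hence isolated. So $\M(A,d)$ is finite, and we set
\begin{equation}\label{Gr}
Gr(A,d)=\sum_{u\in\M(A,d)}\frac{\sgn u}{|\Aut u|}.
\end{equation}

\section{The Taubes Series}

Following [IP], put $d_A=\frac12(A^2-\kappa\cdot A)$ and
$$
T=\{A\mid A^2=\kappa\cdot A=0\},\qquad \E=\{A\mid A^2=-1\}.
$$
By the adjunction formula, a simple torus $C$ with class in $T$ is embedded and has trivial normal bundle. Twisting its operator $D_0=D_C$ by the three nontrivial real line bundles over $C$ gives operators $D_1,D_2,D_3$. These are invertible, being summands of the operators of the double covers. The {\em type} of $C$ is the number $k$ of $i\in\{1,2,3\}$ with $\sgn D_i=-1$. Let $\tau(A,k)$ be the sum of $\sgn C$ over the embedded tori of class $A$ and type $k$.

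Let $e,f,g$ be power series with constant term $1$. The four functions that Taubes attaches to the four types can be written in one formula:
\begin{equation}\label{fk}
f_k(t)=f(t)\,f(t^2)^{-k}\,f(t^4)^{\lfloor k/2\rfloor},\qquad k=0,1,2,3 .
\end{equation}

\begin{defn}
In variables $s$ and $t_A$, with $t_At_B=t_{A+B}$, the {\em Taubes Series} is
\begin{equation}\label{GT}
GT_X=\prod_{A\in\E}e(t_A)^{Gr(A,0)}
\prod_{A\notin T\cup\E}\,\prod_{d=0}^{d_A}g\Big(t_A\frac{s^d}{d!}\Big)^{Gr(A,d)}
\prod_{A\in T}\prod_{k=0}^3f_k(t_A)^{\tau(A,k)} .
\end{equation}
Its coefficient of $t_As^d/d!$ is denoted $GT_\delta(A)$, where $\delta=d_A-d$.
\end{defn}

Each coefficient is a finite sum. Indeed, the integral of a closed $2$-form over a $J$-holomorphic curve is bounded by a constant times the area, so only finitely many classes of bounded area contain curves. Taubes' own choice of functions is $e=1+t$, $f=1/(1-t)$ and $g=\exp t$.

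\section{The Ruan-Tian Series}

Let $h=d+1+\kappa\cdot A$. When $2h+d\ge3$, the invariant $RT(A,d)$ is the signed count of genus $h$ solutions of $\dbar_Ju=\nu$ in the class $A$ through $p_1,\dots,p_d$. The generic perturbation $\nu$ is defined over a finite cover of the Deligne-Mumford space, and the count is divided by the degree of that cover. Otherwise, as in [IP], one adds $n=3-2h-d$ marked points, constrains them to surfaces in a class $\beta$ with $A\cdot\beta\neq0$, and divides by $(A\cdot\beta)^n$. By [RT], these numbers depend only on the deformation class of $\w$.

\begin{defn}
For power series $e,F,g$ with constant term $1$, the {\em Ruan-Tian Series} is
\begin{equation}\label{RT}
RT_X=\prod_{A\in\E}e(t_A)^{RT(A,0)}
\prod_{A\notin T\cup\E}\,\prod_{d=0}^{d_A}g\Big(t_A\frac{s^d}{d!}\Big)^{RT(A,d)}
\prod_{A\in T}F(t_A)^{RT(A,0)} .
\end{equation}
\end{defn}

For generic $J$ the perturbation can be turned off. By Gromov compactness, the solutions approach $\M(A,d)$ as $\nu\to0$. The elements of $\M(A,d)$ have smooth domains and are regular. So, by the implicit function theorem, each of their lifts to the finite cover persists as exactly one solution, with the same sign. The number of lifts of $u$ is the degree of the cover divided by $|\Aut u|$. Therefore
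\begin{equation}\label{RT=Gr}
RT(A,d)=Gr(A,d)\qquad\mbox{for all $A$ and $d$.}
\end{equation}
This includes the case of added points. There we choose the surfaces transverse to the finitely many curves, and meeting them away from $p_1,\dots,p_d$ and from one another. No constant components can then appear, and each $u$ can be marked in $(A\cdot\beta)^n$ ways, counted with sign.

\begin{rem}\label{weight}
In [IP], $Gr(A,d)$ is written without the weight $1/|\Aut u|$, and multiple covers are taken not to occur for $A\notin T$. Wherever that is so, (\ref{Gr}) is the same number. But such covers can occur when $d=0$ (compare [LP1]), and the weight is then forced.

For example, blow up $\cx P^2$ at $14$ general points and let $B=4H-\sum E_i$. The unique quartic through the points gives $RT(B,0)=1$. So for generic $J$ the space $\M(B,0)$ consists of an odd number of genus three curves. Each has $63$ connected unbranched double covers, whence $RT(2B,0)\in\frac12+\Z$. With $g=\exp t$, the coefficients of $t_{2B}s^0$ in $\log GT_X$ and $\log RT_X$ are $Gr(2B,0)$ and $RT(2B,0)$. No integer count could make these agree.

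Taubes' original invariant involves only $\tau(A,k)$ and the $Gr(A,d_A)$ with $A\notin T$, and is unaffected. Indeed, a cover in Lemma \ref{index} of class $A=mB$, $m\geq2$, has $B^2\ge\kappa\cdot B\ge0$ by adjunction, so $d_A=0$ only if $A\in T$.
\end{rem}

\section{Equality of the Series}

By (\ref{RT=Gr}), the series (\ref{GT}) and (\ref{RT}) have the same factors outside $T$. For $A\in T$, Lemma \ref{index} shows that $\M(A,0)$ consists of the unbranched covers, of degrees $m\geq 1$, of the embedded tori $C$ with $m[C]=A$. Fix one such torus $C=\cx/\Lambda_0$, of type $k$. Its connected $m$-fold covers are the tori $\cx/\Lambda$ with $\Lambda\subset\Lambda_0$ of index $m$, and each has $m$ automorphisms. Writing $\sgn\Lambda$ for the sign of the cover, $C$ contributes
$$
c_m=\frac1m\sum_{[\Lambda_0:\Lambda]=m}\sgn\Lambda
$$
to $RT(m[C],0)$.

We compute signs by the Leray-Schauder formula (see [FP]). Suppose that $D$ and $Q$ are invertible, $Q$ is complex-linear, and $D-Q$ is compact. Let $V$ be the sum of the real generalized eigenspaces of $Q^{-1}D$ for its negative eigenvalues. Then $V$ is finite-dimensional and
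\begin{equation}\label{LS}
\sgn D=(-1)^{\dim V}.
\end{equation}
Indeed, this is the sign of the determinant of $Q^{-1}D$ on $V$, while on the complementary spectral subspace the segment from $Q^{-1}D$ to the identity stays invertible.

Let $\chi_0=1,\chi_1,\chi_2,\chi_3$ be the homomorphisms $\Lambda_0\to\{\pm1\}$, numbered so that $D_i$ is the twist of $D_C$ by $\chi_i$, and put $\Lambda_i=\ker\chi_i$.

\begin{lemma}\label{sign}
$\sgn\Lambda=(-1)^{n(\Lambda)}\sgn C$, where $n(\Lambda)$ is the number of $i\in\{1,2,3\}$ with $\sgn D_i=-1$ and $\Lambda\subset\Lambda_i$.
\end{lemma}

\begin{proof}
Trivialize the normal bundle of $C$, and let $D$ be the pullback of $D_C$ to $\cx/\Lambda$. By Fourier series, $Q=\dbar+c\,d\bar z$ is invertible on $\cx/\Lambda$ for all but countably many constants $c$. Fix such a $c$. Both operators commute with the finite abelian group $G=\Lambda_0/\Lambda$, so the space $V$ in (\ref{LS}) is a real representation of $G$.

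The non-real characters of $G$ occur in $V\otimes_{\mathbb R}\cx$ in conjugate pairs. The real characters are the $\chi_i$ with $\Lambda\subset\Lambda_i$. Hence
$$
\dim V\equiv\sum_{i\,:\,\Lambda\subset\Lambda_i}\dim V_i \pmod 2,
$$
where $V_i$ is the part of $V$ on which $G$ acts by $\chi_i$. The restriction of $D$ to the sections transforming by $\chi_i$ is $D_i$, so (\ref{LS}) gives $(-1)^{\dim V_i}=\sgn D_i$. The term $i=0$ is always present and gives $\sgn C$.
\end{proof}

A rank two lattice has $\sigma(m)=\sum_{a|m}a$ sublattices of index $m$; in $\Z^2$ they have the bases $(a,0),(p,m/a)$ with $0\le p<a$. Set $\sigma(x)=0$ for $x\notin\Z$. Now sum the identity
$$
(-1)^{n(\Lambda)}=1-2\,n(\Lambda)+4\left\lfloor n(\Lambda)/2\right\rfloor
$$
over the $\Lambda$ of index $m$. Each of $\Lambda_1,\Lambda_2,\Lambda_3$ has index two and so contains $\sigma(m/2)$ of them. Thus $n(\Lambda)$ sums to $k\,\sigma(m/2)$. Any two of $\Lambda_1,\Lambda_2,\Lambda_3$ intersect in the index four lattice $2\Lambda_0$, so $n(\Lambda)=k$ if $\Lambda\subset2\Lambda_0$ and $n(\Lambda)\le1$ otherwise. Thus $\lfloor n(\Lambda)/2\rfloor$ sums to $\lfloor k/2\rfloor\,\sigma(m/4)$. By Lemma \ref{sign},
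\begin{equation}\label{cm}
c_m=\sgn C\left(\frac{\sigma(m)}{m}-k\,\frac{\sigma(m/2)}{m/2}
+\Big\lfloor\frac k2\Big\rfloor\frac{\sigma(m/4)}{m/4}\right).
\end{equation}

\begin{theorem}[Ionel-Parker]\label{main}
Let $(X,\w)$ be a closed symplectic four-manifold and let $J$ be generic. If
\begin{equation}\label{fF}
f(t)=\prod_{m\ge1}F(t^m)^{\sigma(m)/m},
\end{equation}
then $GT_X(t,s)=RT_X(t,s)$. Consequently the numbers $GT_\delta(A)$ are determined by the Ruan-Tian invariants and depend only on the deformation class of $\w$.
\end{theorem}

\begin{proof}
By (\ref{cm}), (\ref{fF}) and (\ref{fk}), a torus $C$ of type $k$ satisfies
$$
\prod_{m\ge1}F(t^m)^{c_m}
=\left(f(t)\,f(t^2)^{-k}f(t^4)^{\lfloor k/2\rfloor}\right)^{\sgn C}
=f_k(t)^{\sgn C}.
$$
Put $t=t_{[C]}$ and multiply over all embedded tori with $[C]\in T$. The left side becomes the last factor of (\ref{RT}), and the right side becomes the last factor of (\ref{GT}). The other factors agree by (\ref{RT=Gr}).
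\end{proof}

Equation (\ref{fF}) can be solved for $F$ one coefficient at a time, so the theorem applies to every $f$. For Taubes' choice, take $F(t)=\exp\sum\mu(m)t^m$ as in [IP], with $\mu$ the M\"obius function. Then $\sum_a\log F(t^a)=t$. Since $\sigma(m)/m=\sum_{b|m}1/b$, we get $\log f(t)=\sum_b t^b/b$, that is, $f(t)=1/(1-t)$.

\end{document}
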